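\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[On the existence of periodic configurations]{On the existence of periodic configurations in strongly irreducible subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceccherini-Silberstein and Coornaert proved that, over a residually finite group, periodic configurations are dense in every strongly irreducible subshift of finite type that contains one. They asked whether this last hypothesis is needed.
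We remove it for free groups, for surface groups, and more generally for all finitely generated groups quasi-isometric to a planar graph.
For a residually finite group that splits over finite subgroups, we show that it suffices for each vertex group to have a finite orbit.
We also show that the hypothesis cannot be removed in general: there are nonempty strongly irreducible subshifts of finite type without periodic configurations over $\Z[1/2]^2$, over a finitely presented metabelian group, and over $F_2 \times F_2 \times \Z^2$.
\end{abstract}
\maketitle

\section{Introduction}

When a group acts on a compact space with a dense set of finite orbits, many questions about the action reduce to questions about finite sets. Over $\Z$, every mixing subshift of finite type has this property. Over other groups, a nonempty subshift of finite type may have no finite orbit at all. This happens over $\Z^2$, over non-abelian free groups \cite{piantadosi}, and over hyperbolic surface groups \cite{cgs}. This paper studies whether strong irreducibility, a uniform form of mixing, forces finite orbits to exist.

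We first fix the terminology. Let $G$ be a group and $A$ a finite set. The space $A^G$ of \emph{configurations} carries the product topology and the shift action $(gx)(h) = x(g^{-1}h)$. A configuration with finite orbit is \emph{periodic}, and a closed invariant set $X \subset A^G$ is a \emph{subshift}. It is \emph{of finite type} if it is defined by finitely many conditions, each involving finitely many coordinates, together with their translates. It is \emph{strongly irreducible} if there is a finite set $\Delta \subset G$ with the following property: whenever $x_1,x_2 \in X$ and $\Omega_1,\Omega_2 \subset G$ are finite sets with $\Omega_1\Delta^{-1} \cap \Omega_2 = \varnothing$, some element of $X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$.

Ceccherini-Silberstein and Coornaert \cite[Theorem 1.1]{cc} proved that if $G$ is residually finite and a strongly irreducible subshift of finite type $X \subset A^G$ \emph{contains a periodic configuration}, then periodic configurations are dense in $X$. They asked whether the hypothesis in italics can be omitted \cite[Question 1]{cc}. Our first result omits it for a large class of groups. By a \emph{surface group} we mean the fundamental group of a closed orientable surface of positive genus.

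\begin{theorem}
\label{t:planar}
Let $G$ be a group with a finite-index subgroup that is a free product of finitely many infinite cyclic groups and surface groups. Then periodic configurations are dense in every strongly irreducible subshift of finite type over $G$.
\end{theorem}

By a theorem of MacManus \cite{macmanus}, these groups are exactly the finitely generated groups that are quasi-isometric to a planar graph. The consequences of density recorded in \cite[Section 1 and Proposition 2.1]{cc} now hold for them unconditionally.

\begin{corollary}
Let $G$ be as in Theorem \ref{t:planar} and let $X$ be a nonempty strongly irreducible subshift of finite type over $G$. Then every injective endomorphism of $X$ is onto, the automorphism group $\Aut(X)$ is residually finite, and $X$ is the support of an invariant probability measure. \qed
\end{corollary}

The main ingredient is a strengthening of \cite[Theorem 1.1]{cc} in which finite orbits are required only for certain subgroups. The mixing hypothesis is also relaxed. We say that a subshift $X$ has \emph{dense homoclinic classes} if, for every $x \in X$, the elements of $X$ that differ from $x$ at only finitely many points are dense in $X$. Strong irreducibility implies this property.

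\begin{theorem}
\label{t:graph}
Let $G$ be a residually finite group that is the fundamental group of a finite graph of groups with finite edge groups. Let $X \subset A^G$ be a subshift of finite type with dense homoclinic classes. Suppose that each vertex group has a finite orbit in $X$. Then periodic configurations are dense in $X$.
\end{theorem}

For the graph with one vertex and no edge, this gives back \cite[Theorem 1.1]{cc}. When the vertex groups are finite, the condition on orbits holds for every nonempty $X$.

Let us say that a group has \emph{property} (P) if every nonempty strongly irreducible subshift of finite type over it, on any finite alphabet, contains a periodic configuration. The same proof yields a combination theorem.

\begin{corollary}
\label{c:combination}
A group $G$ as in Theorem \ref{t:graph} has property {\rm (P)} if and only if all of its vertex groups do.
\end{corollary}

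Our last result answers Question 1 of \cite{cc} in the negative.

\begin{theorem}
\label{t:negative}
Let $G$ be a group containing a subgroup isomorphic to
\begin{enumerate}[\rm (i)]
\item $\Z[1/p]^2$ for some prime $p$, or
\item $H_1 \times H_2 \times \Z^2$ for some non-amenable groups $H_1$ and $H_2$.
\end{enumerate}
Then there is a nonempty strongly irreducible subshift of finite type over $G$ without periodic configurations.
\end{theorem}

This applies to the abelian group $\Z[1/2]^2$, to the finitely presented metabelian group $BS(1,2) \times BS(1,2)$, where $BS(1,2) = \Z[1/2] \rtimes \Z$, and to the right-angled Artin group $F_2 \times F_2 \times \Z^2$. All three are residually finite.

Theorem \ref{t:planar} is classical for $\Z$ and is due to Lightwood \cite[Lemma 9.2]{lightwood} for $\Z^2$. As far as we know, it was not known for any infinite group not commensurable with one of these two. The closest recent work is that of Poirier and Salo \cite{ps}. They prove density of periodic configurations under two stronger gluing conditions, contractibility and the finite extension property, over residually finite groups of finite periodic asymptotic dimension. They also write that they suspect, but cannot prove, that free groups have property (P). Theorem \ref{t:planar} confirms this. The finite type hypothesis cannot be dropped from it, since Hochman \cite{hochman} constructed a strongly irreducible subshift over $\Z^2$ without periodic configurations. We do not settle the case of $\Z^d$ with $d \geq 3$, which to our knowledge remains open.

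Section \ref{s:background} collects preliminary lemmas. In Section \ref{s:graph} we prove Theorem \ref{t:graph} by finding a fixed point of a recursion on a tree; the key point is that the mixing hypothesis makes the max-plus limit of this recursion nilpotent. Section \ref{s:surface} reduces surface groups to free groups and proves Theorem \ref{t:planar}. Theorem \ref{t:negative} is proved in Section \ref{s:negative}, and the last section contains remarks and questions.

\section{Background material}
\label{s:background}

\subsection{Patterns and windows}
A \emph{pattern} is a map $p \colon \Omega \to A$ whose \emph{support} $\Omega \subset G$ may be infinite. Its translate $gp$ has support $g\Omega$ and is given by $(gp)(h) = p(g^{-1}h)$. For a subshift $X$, we write $X\vert_\Omega = \{x\vert_\Omega : x \in X\}$ and call the elements of these sets \emph{admissible}. A \emph{window} for $X$ is a finite set $W \ni 1_G$ such that $x \in A^G$ belongs to $X$ as soon as all the patterns $x\vert_{gW}$, $g \in G$, are admissible. A subshift is of finite type exactly when it has a window, and any finite set containing a window is a window.

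By compactness, the gluing in the definition of strong irreducibility is also possible for infinite sets $\Omega_1$ and $\Omega_2$. We shall use freely the fact that a nonempty subshift of finite type over $\Z$ contains a periodic configuration.

\subsection{Passing to subgroups}
\label{ss:subgroups}
Let $H$ be a subgroup of $G$, and let $C = \bigsqcup_{t \in T} Ht$ be a union of finitely many right cosets. We identify $A^C$ with $(A^T)^H$ in the obvious $H$-equivariant way. If $X \subset A^G$ is a subshift, then $X\vert_C$ becomes a subshift over $H$.

If $X$ has dense homoclinic classes, then so does $X\vert_C$. If $X$ is strongly irreducible, then so is $X\vert_C$, with $H \cap T\Delta T^{-1}$ in place of $\Delta$. When $H$ has finite index we may take $C = G$. In that case a subshift of finite type over $G$ remains of finite type over $H$, and it has the same periodic configurations.

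\begin{lemma}
\label{l:subgroups}
Let $H$ be a subgroup of $G$. If $G$ has property {\rm (P)}, then so does $H$. The converse holds if $H$ has finite index.
\end{lemma}

\begin{proof}
Let $Y \subset A^H$ be a nonempty strongly irreducible subshift of finite type, and put
\[
X = \{x \in A^G : (g^{-1}x)\vert_H \in Y \text{ for all } g \in G\}.
\]
An element of $X$ is an independent choice of an element of $Y$ on each left coset of $H$. Hence $X$ is nonempty, strongly irreducible and of finite type, with the same $\Delta$ and the same window as $Y$. A periodic element of $X$ restricts to a periodic element of $Y$. This proves the first assertion. The second follows from the discussion above.
\end{proof}

\subsection{Finite modifications}
In this subsection, $X \subset A^G$ is a subshift of finite type with window $W$. Note that a set $gW$ meeting a set $D$ is contained in $DW^{-1}W$.

\begin{lemma}
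\label{l:uniform}
Suppose that $X$ has dense homoclinic classes. Then there is a finite set $D \ni 1_G$ with the following property. For every $x \in X$ and every letter $a$ occurring in $X$, some $z \in X$ satisfies $z(1_G) = a$ and agrees with $x$ outside $D$.
\end{lemma}

\begin{proof}
For fixed $x$ and $a$, the hypothesis provides such a pair $(z,D)$. If $x' \in X$ agrees with $x$ on $DW^{-1}W$, then the configuration equal to $z$ on $D$ and to $x'$ elsewhere agrees on each $gW$ with $z$ or with $x'$, so it lies in $X$. Thus the same $D$ serves for a neighborhood of $x$. We conclude by compactness of $X$ and finiteness of $A$.
\end{proof}

The next two statements are the argument of \cite[Section 3]{cc}, in the form that we need.

\begin{lemma}
\label{l:periodize}
Let $N$ be a normal subgroup of $G$, let $x \in X$ be fixed by $N$, and let $z \in X$ agree with $x$ outside a finite set $D$. Suppose that $G \to G/N$ is injective on $DW^{-1}W$. Then $X$ contains a configuration fixed by $N$ that agrees with $z$ on $D$ and with $x$ outside $ND$.
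\end{lemma}

\begin{proof}
Put $y(nd) = z(d)$ for $n \in N$ and $d \in D$, and put $y = x$ outside $ND$. By injectivity, $y$ is well defined and agrees with $z$ on all of $DW^{-1}W$. It is fixed by $N$. If $gW$ misses $ND$, then $y$ agrees with $x$ on $gW$. Otherwise $gW \subset nDW^{-1}W$ for some $n \in N$, and $y$ agrees with $nz$ on $gW$. Hence $y \in X$.
\end{proof}

\begin{proposition}
\label{p:density}
Suppose that $G$ is residually finite and that $X$ has dense homoclinic classes. If $X$ contains a periodic configuration, then periodic configurations are dense in $X$.
\end{proposition}

\begin{proof}
Let $x \in X$ be periodic and let $p$ be an admissible pattern with finite support $\Omega$. Some $z \in X$ extends $p$ and agrees with $x$ outside a finite set $D \supset \Omega$. By residual finiteness, Lemma \ref{l:periodize} applies with a subgroup $N$ of finite index. It gives a periodic extension of $p$.
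\end{proof}

\subsection{Synchronizing words}
For a subshift $R \subset A^\Z$, let $L(R)$ be the set of finite words occurring in $R$. The following lemma and its proof are due to Bertrand \cite{bertrand}. A similar argument, due to Weiss, appears in \cite[Section 5]{cc}.

\begin{lemma}
\label{l:synchro}
Let $R \subset A^\Z$ be a nonempty strongly irreducible subshift. There is a nonempty word $w \in L(R)$ such that $u'w \in L(R)$ and $wv' \in L(R)$ together imply $u'wv' \in L(R)$.
\end{lemma}

\begin{proof}
There is $m \geq 1$ such that $M(u,v) = \{c \in A^m : ucv \in L(R)\}$ is nonempty for all $u,v \in L(R)$. Choose $u,v$ so that $M(u,v)$ has least cardinality, pick $c \in M(u,v)$, and put $w = ucv$. If $u'w$ and $wv'$ are in $L(R)$, then so are $u'u$ and $vv'$. The set $M(u'u,vv')$ is contained in $M(u,v)$, hence equal to it by minimality. So it contains $c$.
\end{proof}

\section{Proof of Theorem \ref{t:graph}}
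\label{s:graph}

\subsection{Subshifts over free products}
\label{ss:free-products}
Let $\Gamma = \Gamma_1 * \dots * \Gamma_n$. Each $\gamma \in \Gamma$ is a unique reduced product of \emph{syllables}, which are nontrivial elements of the factors. The number of syllables is the \emph{length} $|\gamma|$. Let $J(\gamma)$ be the set of indices $j$ such that $\gamma$ does not end with a syllable in $\Gamma_j$. Every left coset of $\Gamma_j$ is of the form $\gamma\Gamma_j$ for a unique $\gamma$ with $j \in J(\gamma)$. The sets $\gamma(\Gamma_j \setminus \{1\})$, with $|\gamma| = m$ and $j \in J(\gamma)$, partition the set of elements of length $m+1$.

Suppose that $Y_i \subset A^{\Gamma_i}$, $1 \leq i \leq n$, are subshifts in each of which every letter occurs. Put
\[
Y_1 * \dots * Y_n = \{y \in A^\Gamma : (\gamma^{-1}y)\vert_{\Gamma_i} \in Y_i \text{ for all } \gamma \text{ and } i\}.
\]
The elements $y$ of this set are constructed by induction on length. One chooses $y(1)$, and then, independently for each pair $(\gamma,j)$ with $j \in J(\gamma)$, one chooses an element of $Y_j$ taking the value $y(\gamma)$ at the identity and places it on $\gamma\Gamma_j$. No choice can get stuck. In particular, the restriction of $Y_1 * \dots * Y_n$ to $\Gamma_i$ is $Y_i$.

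\begin{lemma}
\label{l:standard}
Let $X$ be a nonempty subshift of finite type over $G = G_1 * \dots * G_n$. There is an equivariant homeomorphism from $X$ onto a subshift $X_1 * \dots * X_n$, where each $X_i$ is a subshift of finite type over $G_i$ in which every letter occurs. If $X$ is strongly irreducible, or has dense homoclinic classes, then the same is true of $X_1 * \dots * X_n$ and of each $X_i$.
\end{lemma}

\begin{proof}
Choose a window $W$ that contains all suffixes of its elements, and let $S$ be the finite set of syllables of elements of $W$. Put $B = X\vert_W$, and define an equivariant continuous injection $\phi \colon X \to B^G$ by $\phi(x)(g)(w) = x(gw)$. Let $X_i$ be the set of $y \in B^{G_i}$ such that
\[
y(g)(sw) = y(gs)(w)
\]
for all $g \in G_i$, $s \in S \cap G_i$ and $w \in W \cap s^{-1}W$. This subshift is of finite type. It contains $\phi(X)\vert_{G_i}$, so every letter of $B$ occurs in it, and $\phi(X) \subset X_1 * \dots * X_n$.

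Conversely, let $y \in X_1 * \dots * X_n$ and put $x(g) = y(g)(1_G)$. Removing the syllables of $w \in W$ one at a time from the left gives $y(g)(w) = x(gw)$. Hence $x \in X$ and $\phi(x) = y$.

Both mixing properties pass from $X$ to $\phi(X)$, because $\phi(x)\vert_\Omega$ depends only on $x\vert_{\Omega W}$. They then pass to $X_i = \phi(X)\vert_{G_i}$.
\end{proof}

\subsection{Free products of finite groups}
The maps $\Phi$ and $\Psi$ below are the usual sum-product and max-plus recursions on a tree; fixed points of the former are the boundary laws of statistical mechanics \cite{zachary}. The passage from consistent frequencies to a finite orbit, in Step 3, follows Piantadosi \cite{piantadosi} and Bowen \cite[Theorem 2.1]{bowen}. What has to be shown is that a fixed point exists despite the hard constraints.

\begin{proposition}
\label{p:finite}
Let $\Gamma_1,\dots,\Gamma_n$ be finite groups, and let $Y = Y_1 * \dots * Y_n$ be as in Subsection \ref{ss:free-products}, with $A \neq \varnothing$. Suppose that there is $k \geq 1$ with the following property:
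\begin{itemize}
\item[$(*)$] for all $y \in Y$ and $a \in A$, some $y' \in Y$ satisfies $y'(1) = a$ and agrees with $y$ on all elements of length $k$.
\end{itemize}
Then $Y$ contains a periodic configuration.
\end{proposition}

\begin{proof}
Let $V = (\R^A)^n$. For $u = (u_1,\dots,u_n) \in V$ and $y \in Y_i$, put
\[
e_i(u,y) = \sum_{\gamma \in \Gamma_i \setminus \{1\}} \ \sum_{j \neq i} u_j(y(\gamma)).
\]
Define continuous maps $\Phi,\Psi \colon V \to V$ by
\[
\Phi(u)_i(a) = \log \sum_{\substack{y \in Y_i \\ y(1) = a}} \exp e_i(u,y),
\qquad
\Psi(u)_i(a) = \max_{\substack{y \in Y_i \\ y(1) = a}} e_i(u,y).
\]
The index sets are finite and nonempty, and
\[
0 \leq \Phi(u)_i(a) - \Psi(u)_i(a) \leq \log |Y_i|.
\]
Let $V_0$ be the subspace of those $u$ for which every $u_i$ is constant. Adding an element of $V_0$ to $u$ changes $\Phi(u)$ and $\Psi(u)$ by an element of $V_0$. So we obtain continuous self-maps $\overline\Phi$ and $\overline\Psi$ of $V/V_0$. Their difference is bounded, and $\overline\Psi(tv) = t\overline\Psi(v)$ for $t \geq 0$.

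\smallskip
\emph{Step 1: the iterate $\overline\Psi{}^k$ is identically zero.}
Let $\Sigma_i^m$ be the set of elements of $\Gamma$ of length $m$ whose first syllable is in $\Gamma_i$. We claim that, for all $m \geq 1$,
\begin{equation}
\label{e:iterate}
\Psi^m(u)_i(a) = \max_{\substack{y \in Y \\ y(1) = a}} \ \sum_{\gamma \in \Sigma_i^m} \ \sum_{j \in J(\gamma)} u_j(y(\gamma)).
\end{equation}
For $m = 1$ this is the definition, since $Y\vert_{\Gamma_i} = Y_i$. Assume it for $m$, and apply it to $\Psi(u)$. Each term $\Psi(u)_j(y(\gamma))$ is a maximum over the possible ways of filling the coset $\gamma\Gamma_j$, given $y(\gamma)$. By Subsection \ref{ss:free-products}, these fillings can be chosen independently of one another, and any choice extends to an element of $Y$. The sets $\gamma(\Gamma_j \setminus \{1\})$ involved partition $\Sigma_i^{m+1}$. This gives \eqref{e:iterate} for $m+1$.

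By $(*)$, the right-hand side of \eqref{e:iterate} does not depend on $a$ when $m = k$. Thus $\Psi^k(V) \subset V_0$.

\smallskip
\emph{Step 2: the map $\overline\Phi$ has a fixed point.}
We argue as in Schaefer's fixed point theorem. Fix a norm on $V/V_0$, and suppose that there is no fixed point. For $\rho > 0$, apply Brouwer's theorem to $\overline\Phi$ followed by the radial retraction onto the closed ball of radius $\rho$. We obtain $v_\rho$ with $\|v_\rho\| = \rho$ and $\overline\Phi(v_\rho) = \lambda_\rho v_\rho$ for some $\lambda_\rho > 1$. Dividing by $\rho$ gives
\[
\overline\Psi(v_\rho/\rho) = \lambda_\rho v_\rho/\rho + O(1/\rho).
\]
Since $\overline\Psi$ is bounded on the unit sphere, $\lambda_\rho$ stays bounded as $\rho \to \infty$. Passing to a limit along a sequence, we find a unit vector $v$ and $\lambda \geq 1$ with $\overline\Psi(v) = \lambda v$. Then $\overline\Psi{}^k(v) = \lambda^k v \neq 0$, contrary to Step 1.

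\smallskip
\emph{Step 3: construction of a finite orbit.}
Choose $u \in V$ with $\Phi(u) - u \in V_0$. Let $\mu_i$ be the probability vector on $Y_i$ with $\mu_i(y)$ proportional to
\[
\exp \Big( \sum_{\gamma \in \Gamma_i} \sum_{j \neq i} u_j(y(\gamma)) \Big).
\]
It is positive and $\Gamma_i$-invariant. The probability of the event $y(1) = a$ is proportional to $\exp\big(\Phi(u)_i(a) + \sum_{j \neq i} u_j(a)\big)$, hence to $\exp \sum_{j} u_j(a)$. So it does not depend on $i$.

Invariance and equality of these marginals form a homogeneous linear system with integer coefficients. As it has a positive real solution, it has a solution $(m_i(y))$ in positive integers. Put
\[
\Lambda_i = \{(y,l) : y \in Y_i,\ 1 \leq l \leq m_i(y)\}.
\]
Let $\Gamma_i$ act on the first coordinate, and give $(y,l)$ the label $y(1)$. The number of points of $\Lambda_i$ with a given label does not depend on $i$. We may therefore identify all the $\Lambda_i$ with one finite set $\Lambda$ carrying a labeling $\theta \colon \Lambda \to A$. The actions of the factors define an action of $\Gamma$ on $\Lambda$.

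For $\xi \in \Lambda$, put $y_\xi(\gamma) = \theta(\gamma^{-1}\xi)$. Then $\gamma y_\xi = y_{\gamma\xi}$, so $y_\xi$ is periodic. If $\xi$ corresponds to $(y,l) \in \Lambda_i$, then $y_\xi\vert_{\Gamma_i} = y \in Y_i$. As this holds for all $\xi$ and $i$, every $y_\xi$ lies in $Y$.
\end{proof}

\subsection{The general case}

\begin{proposition}
\label{p:free-product}
Let $G_1,\dots,G_n$ be residually finite groups. Let $X = X_1 * \dots * X_n \subset A^G$, where $G = G_1 * \dots * G_n$ and each $X_i \subset A^{G_i}$ is a subshift of finite type in which every letter occurs. Suppose that $X$ has dense homoclinic classes and that each $X_i$ contains a periodic configuration. Then $X$ contains a periodic configuration.
\end{proposition}

\begin{proof}
The subshift $X$ is of finite type. Let $W$ be a window for it, let $D$ be given by Lemma \ref{l:uniform}, and put $E = DW^{-1}W$.

By Proposition \ref{p:density}, periodic configurations are dense in $X_i = X\vert_{G_i}$. So there is a finite-index normal subgroup $N_i$ of $G_i$ such that every letter occurs in some element of $X_i$ fixed by $N_i$. After shrinking $N_i$, we may assume that it contains no syllable of any element of $E^{-1}E$. Put $\Gamma_i = G_i/N_i$, and let $\pi \colon G \to \Gamma = \Gamma_1 * \dots * \Gamma_n$ be the quotient map. It sends the reduced words in $E^{-1}E$ to reduced words of the same length, so it is injective on $E$.

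The elements of $X_i$ fixed by $N_i$ form a subshift $Y_i \subset A^{\Gamma_i}$. The map $y \mapsto y \circ \pi$ identifies $Y = Y_1 * \dots * Y_n$ with the set of elements of $X$ fixed by $\ker \pi$. Let $y \in Y$ and $a \in A$. Lemma \ref{l:uniform} followed by Lemma \ref{l:periodize}, with $N = \ker\pi$, gives $y' \in Y$ with $y'(1) = a$ that agrees with $y$ outside $\pi(D)$. Hence $(*)$ holds when $k$ exceeds the length of every element of $\pi(D)$. By Proposition \ref{p:finite}, there is a periodic $y \in Y$, and $y \circ \pi$ is a periodic element of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph} and Corollary \ref{c:combination}]
By residual finiteness, $G$ has a finite-index normal subgroup $H$ that meets every edge group trivially. Then $H$ acts on the Bass--Serre tree with trivial edge stabilizers and finitely many orbits. By the structure theorem for groups acting on trees \cite[I.5.4]{serre}, we have $H = H_1 * \dots * H_n$, where each $H_i$ is either infinite cyclic or of the form $H \cap gG_vg^{-1}$ with $G_v$ a vertex group.

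Let $X$ be a nonempty subshift of finite type over $G$ with dense homoclinic classes. Regard it as a subshift over $H$, and identify it with $X_1 * \dots * X_n$ by Lemma \ref{l:standard}. If $H_i$ is infinite cyclic, then $X_i$ contains a periodic configuration. Suppose now that $H_i \subset gG_vg^{-1}$.

In the setting of Theorem \ref{t:graph}, some $x \in X$ has a finite $G_v$-orbit. Then $gx$ has a finite $H_i$-orbit and gives a periodic element of $X_i$. Proposition \ref{p:free-product} provides a periodic configuration in $X$, and Proposition \ref{p:density} gives density.

For the corollary, suppose that the vertex groups have property (P) and that $X$ is strongly irreducible. Then $H_i$ has property (P) by Lemma \ref{l:subgroups}, and $X_i$ is strongly irreducible and of finite type. So $X_i$ contains a periodic configuration, and Proposition \ref{p:free-product} applies again. The converse implication is contained in Lemma \ref{l:subgroups}.
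\end{proof}

\section{Surface groups}
\label{s:surface}

\begin{theorem}
\label{t:surface}
The fundamental group $G$ of a closed orientable surface of genus at least $2$ has property {\rm (P)}.
\end{theorem}

The overall scheme is that of Lightwood's proof for $\Z^2$: one places periodic patterns on well separated regions, and then fills the strips between them. Here the regions have free stabilizers, and the admissible patterns on a region need not form a subshift of finite type. We recover finite type by prescribing synchronizing words along the boundary, and then apply Theorem \ref{t:graph}.

We use Scott's theorem \cite{scott} that every finitely generated subgroup of $G$ is an intersection of subgroups of finite index. It has the following consequence.
\begin{itemize}
\item[(S)] If $K \subset G$ is a finitely generated subgroup and $K' \subset K$ has finite index, then there is a finite-index normal subgroup $N$ of $G$ with $N \cap K \subset K'$.
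\end{itemize}
Indeed, some finite-index subgroup of $G$ contains $K'$ and avoids a representative of each of the other cosets of $K'$ in $K$, and we take its normal core.

\subsection{Cutting the hyperbolic plane}
Let $G$ act freely, properly and cocompactly on the hyperbolic plane $\HH^2$ by orientation-preserving isometries. We identify $G$ with one of its orbits. It is then a locally finite subset of $\HH^2$, and the hyperbolic distance $d$ is left-invariant on $G$.

Let $X \subset A^G$ be a nonempty strongly irreducible subshift of finite type. For $r > 0$ and $g \in G$, the \emph{ball} $B(g) = gB(1_G)$ is the set $\{h \in G : d(g,h) \leq r\}$. Fix $r$ larger than the diameter of the surface, and so large that $B(1_G)$ is a window and contains $\Delta$. Call two subsets of $G$ \emph{distant} if every point of one is at distance more than $r$ from every point of the other. Induction and compactness give:
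\begin{itemize}
\item[(G)] A countable family of admissible patterns with pairwise distant supports has a common extension in $X$.
\end{itemize}

Let $c \in G$ be represented by a non-separating simple closed geodesic, and let $\ell$ be its axis. The stabilizer of $\ell$ is $\langle c \rangle$. Since $\langle c \rangle$ acts cocompactly on $\ell$ and $G$ acts properly, the elements $g$ with $d(\ell,g\ell) \leq 10r$ form finitely many double cosets of $\langle c \rangle$. By Scott's theorem, some finite-index subgroup $G_0 \supset \langle c \rangle$ avoids all of them except $\langle c \rangle$. Thus distinct lines in $\LL = \{g\ell : g \in G_0\}$ are more than $10r$ apart.

The line $\ell$ projects to a simple closed geodesic of $G_0 \backslash \HH^2$. This geodesic is non-separating, because $c$ is nontrivial in the homology of $G$ and hence in that of $G_0$. So $G_0$ permutes transitively the components of $\HH^2 \setminus \bigcup \LL$. Fix one component $P$, and let $F$ be its stabilizer in $G_0$. It is the fundamental group of the compact surface obtained by cutting along the geodesic. Hence $F$ is free of finite rank and acts cocompactly on the closure of $P$. The boundary lines of $P$ form two $F$-orbits. Let $\ell_1,\ell_2$ represent them, and let $\langle c_1 \rangle, \langle c_2 \rangle \subset F$ be their stabilizers in $G_0$.

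Define the \emph{strip} of a line $\lambda \in \LL$, the \emph{core} of $P$, and the \emph{rim} of a boundary line $\lambda$ of $P$ by
\begin{gather*}
S(\lambda) = \{g \in G : d(g,\lambda) \leq r\}, \qquad
C = (G \cap P) \setminus \bigcup_{\lambda \in \LL} S(\lambda), \\
E(\lambda) = \{g \in C : d(g,\lambda) \leq 3r\}.
\end{gather*}
The strips and the $G_0$-translates of $C$ partition $G$. Distinct translates of $C$ are distant, and so are distinct rims. A ball meets at most one strip. By cocompactness, $C$ consists of finitely many right cosets of $F$, and $E(\ell_j) = \bigsqcup_{m \in \Z} c_j^m T_j$ for a finite set $T_j$.

\begin{lemma}
\label{l:core}
A pattern $z \in A^C$ is admissible if and only if its restrictions to all rims, and to all balls contained in $C$, are admissible.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. For a boundary line $\lambda$ of $P$, consider the closed half-plane bounded by $\lambda$ and disjoint from $P$. Let $O(\lambda)$ be the set of points of $G$ at distance at most $r$ from it. These sets partition $G \setminus C$ and are more than $8r$ apart. Choose $x_\lambda \in X$ extending $z\vert_{E(\lambda)}$, and let $x$ be equal to $z$ on $C$ and to $x_\lambda$ on $O(\lambda)$. A ball that is not contained in $C$ meets exactly one $O(\lambda)$. Having diameter at most $2r$, it is contained in $O(\lambda) \cup E(\lambda)$, where $x$ agrees with $x_\lambda$. Hence $x \in X$.
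\end{proof}

\subsection{A periodic pattern on the core}

\begin{lemma}
\label{l:periodic-core}
There is an admissible pattern $z \in A^C$ that is fixed by a finite-index subgroup of $F$.
\end{lemma}

\begin{proof}
By Subsection \ref{ss:subgroups}, $R_j = X\vert_{E(\ell_j)}$ is a strongly irreducible subshift over $\langle c_j \rangle \cong \Z$ with alphabet $A^{T_j}$. Let $w_j \in L(R_j)$ be given by Lemma \ref{l:synchro}. We view $w_j$ as an admissible pattern with finite support $K_j \subset E(\ell_j)$.

Choose $L$ such that $K_j$ and $c_j^mK_j$ are distant for $|m| \geq L$ and $j = 1,2$. Choose a finite-index normal subgroup $F'$ of $F$ that contains no $c_j^m$ with $0 < |m| < L$. Then $F' \cap \langle c_j \rangle = \langle c_j^{L_j} \rangle$ with $L_j \geq L$.

The boundary lines of $P$ form finitely many $F'$-orbits. In each orbit pick one line, write it as $f\ell_j$ with $f \in F$, and call the patterns $f'fw_j$, $f' \in F'$, \emph{marks}. Since $F'$ is normal, the marks lying on the rim of $f'f\ell_j$ are exactly the patterns $f'fc_j^{mL_j}w_j$ with $m \in \Z$. Hence the supports of the marks are pairwise distant.

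Let $Z$ be the set of admissible patterns on $C$ that extend every mark. It is a subshift over $F'$, and it is nonempty by (G).

\smallskip
\emph{The subshift $Z$ is of finite type.}
Call \emph{segment} the finite part of a rim that runs from one mark to the next, both included. Suppose that $z \in A^C$ extends every mark and is admissible on every segment and on every ball contained in $C$. Along each rim, $z$ reads as a sequence $\cdots w_j u_0 w_j u_1 w_j \cdots$ in which each $w_j u_m w_j$ belongs to $L(R_j)$. By Lemma \ref{l:synchro} and induction, every finite subword of this sequence belongs to $L(R_j)$. So $z$ is admissible on each rim, and $z \in Z$ by Lemma \ref{l:core}. The converse is clear. The marks, the segments and the balls contained in $C$ form finitely many $F'$-orbits, which proves the claim.

\smallskip
\emph{The subshift $Z$ has dense homoclinic classes.}
Let $z_1,z_2 \in Z$ and let $\Omega \subset C$ be finite. Let $\Omega_1$ be the union of $\Omega$ and of the finitely many supports of marks that are not distant from $\Omega$. Put $\Omega_2 = \{g \in C : d(g,\Omega_1) > r\}$. Then $C \setminus \Omega_2$ is finite, and every mark is supported in $\Omega_1$ or in $\Omega_2$. By (G), some admissible $z \in A^C$ agrees with $z_1$ on $\Omega_1$ and with $z_2$ on $\Omega_2$. This pattern lies in $Z$, agrees with $z_1$ on $\Omega$, and differs from $z_2$ at finitely many points.

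\smallskip
The free group $F'$ is the fundamental group of a finite graph of trivial groups. By Theorem \ref{t:graph}, $Z$ contains a periodic element.
\end{proof}

\subsection{Filling the strips}

\begin{proof}[Proof of Theorem \ref{t:surface}]
Let $z$ be given by Lemma \ref{l:periodic-core}. By (S), there is a finite-index normal subgroup $G_1$ of $G_0$ such that $G_1 \cap F$ fixes $z$. Choose one component $gP$, with $g \in G_0$, in each $G_1$-orbit of components, and place $hgz$ on $hgC$ for all $h \in G_1$. This is consistent, because the stabilizer of $gP$ in $G_1$ is $g(G_1 \cap F)g^{-1}$. We obtain a pattern $y$, fixed by $G_1$, whose support is the complement of the strips. By (G), it extends to some $x \in X$.

For $\lambda \in \LL$, call a pattern $q$ on $S(\lambda)$ a \emph{filling} if $y$ and $q$ together are admissible on every ball that meets $S(\lambda)$. This makes sense because such a ball meets no other strip. The stabilizer of $\lambda$ in $G_1$ is infinite cyclic. It fixes $y$, and it has finitely many orbits on $S(\lambda)$ and on the set of balls meeting $S(\lambda)$. So the fillings form a subshift of finite type over this cyclic group. This subshift contains $x\vert_{S(\lambda)}$, and therefore contains a periodic filling.

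Let $\lambda_1,\dots,\lambda_s$ represent the $G_1$-orbits in $\LL$, and let $q_i$ be a periodic filling of $S(\lambda_i)$. By (S), there is a finite-index normal subgroup $G_2$ of $G_1$ such that, for each $i$, the stabilizer of $\lambda_i$ in $G_2$ fixes $q_i$. Choose one line $h\lambda_i$, with $h \in G_1$, in each $G_2$-orbit in $\LL$, and place $h'hq_i$ on $S(h'h\lambda_i)$ for all $h' \in G_2$. As before, this is consistent by normality. These patterns are fillings, since $G_1$ fixes $y$.

Together with $y$, they define a configuration fixed by $G_2$. It agrees with $x$ on the balls that meet no strip, and it is admissible on the other balls by construction. So it is a periodic element of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:planar}]
The group $\Z$ has property (P). So do surface groups, by \cite[Lemma 9.2]{lightwood} in genus $1$ and by Theorem \ref{t:surface} in higher genus. These groups are residually finite, and so is any free product of them \cite{gruenberg}. By Corollary \ref{c:combination} and Lemma \ref{l:subgroups}, the residually finite group $G$ has property (P). Density follows from Proposition \ref{p:density}.
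\end{proof}

\section{Proof of Theorem \ref{t:negative}}
\label{s:negative}

Fix a prime $p$, and let $\F$ be the field with $p$ elements. If $U$ and $V$ are finite-dimensional $\F$-vector spaces, a \emph{linear cellular automaton} $\tau \colon U^G \to V^G$ is a continuous equivariant linear map. It has a finite \emph{memory set} $M \subset G$, meaning that $\tau(u)(g)$ depends only on $u\vert_{gM}$.

\begin{definition}
A group $G$ is \emph{$p$-obstructed} if there are a surjective linear cellular automaton $\tau \colon U^G \to V^G$ and a constant configuration $\omega \in V^G$ that is not the image of any periodic configuration.
\end{definition}

The set $\tau^{-1}(\omega)$ is then a nonempty subshift of finite type without periodic configurations, but it need not be strongly irreducible. A K\"unneth-type argument produces a strongly irreducible one from two of them.

\begin{proposition}
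\label{p:product}
If $G_1$ and $G_2$ are $p$-obstructed, then $G = G_1 \times G_2$ does not have property {\rm (P)}.
\end{proposition}

\begin{proof}
Let $\tau_i \colon U_i^{G_i} \to V_i^{G_i}$ and $\omega_i$ be as in the definition. Choosing bases of $U_i$ and $V_i$, write $U_i^{G_i} = \F^{I_i}$ and $V_i^{G_i} = \F^{J_i}$. Then $\tau_i$ is given by a matrix with finitely many nonzero entries in each row. Since $\tau_i$ is onto, its transpose is an injective map between the spaces of finitely supported vectors, and so has a linear left inverse. Transposing back, we get a matrix $\sigma_i$, also with finitely many nonzero entries in each row, such that $\tau_i\sigma_i$ is the identity. We do not require $\sigma_i$ to be equivariant.

On functions of two variables, let $\tau_1,\sigma_1$ act on the first variable and $\tau_2,\sigma_2$ on the second. Operators acting on different variables commute, as all sums are finite. Put
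\[
X = \{(y,z) \in \F^{J_1 \times I_2} \times \F^{I_1 \times J_2} : \tau_2y - \tau_1z = \omega_1 \otimes \omega_2\}.
\]
This is a subshift of finite type over $G$, with alphabet $(V_1 \otimes U_2) \oplus (U_1 \otimes V_2)$. It contains $(\sigma_2(\omega_1 \otimes \omega_2),0)$.

\smallskip
\emph{The subshift $X$ is strongly irreducible.}
The map $\partial u = (\tau_1u,\tau_2u)$ is a linear cellular automaton on $\F^{I_1 \times I_2} = (U_1 \otimes U_2)^G$, and $X + \partial u = X$ for every $u$. Let $M$ be a memory set for $\partial$. Let $x_1,x_2 \in X$ and write $x_1 - x_2 = (y,z)$, so that $\tau_2y = \tau_1z$. Put
\[
u = \sigma_1y + \sigma_2(z - \tau_2\sigma_1y).
\]
Then $\tau_2u = z$ and $\tau_1u = y + \sigma_2(\tau_1z - \tau_2y) = y$. Thus $x_1 = x_2 + \partial u$. Suppose that $\Omega_1M \cap \Omega_2M = \varnothing$, and let $u'$ be equal to $u$ on $\Omega_1M$ and to $0$ elsewhere. Then $x_2 + \partial u' \in X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$. So we may take $\Delta = MM^{-1}$.

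\smallskip
\emph{The subshift $X$ contains no periodic configuration.}
A periodic $(y,z) \in X$ would be fixed by $N_1 \times N_2$ for some finite-index subgroups $N_i \subset G_i$. Let $U_i' \subset U_i^{G_i}$ and $V_i' \subset V_i^{G_i}$ be the finite-dimensional spaces of configurations fixed by $N_i$. Then $y \in V_1' \otimes U_2'$ and $z \in U_1' \otimes V_2'$. Since $\omega_i \notin \tau_i(U_i')$, some linear form $\lambda_i$ on $V_i'$ vanishes on $\tau_i(U_i')$ and takes the value $1$ at $\omega_i$. Applying $\lambda_1 \otimes \lambda_2$ to the equation defining $X$ gives $0 = 1$.
\end{proof}

The first family of $p$-obstructed groups comes from a lack of subgroups of index divisible by $p$. Jeandel \cite[Section 3.2]{jeandel} uses the same feature to construct subshifts of finite type without periodic configurations.

\begin{lemma}
\label{l:localized}
The group $\Z[1/p]$ is $p$-obstructed.
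\end{lemma}

\begin{proof}
Take $U = V = \F$, $\tau(u)(g) = u(g+1) - u(g)$, and $\omega = 1$. Solving on each coset of $\Z$ shows that $\tau$ is onto. Suppose that $\tau(u) = 1$ and that $u$ is fixed by a subgroup of finite index $m$. Then $m$ is prime to $p$, because $\Z[1/p]$ is $p$-divisible, and the subgroup contains the integer $m$. Hence $0 = u(m) - u(0) = m$ in $\F$, which is absurd.
\end{proof}

\begin{lemma}
\label{l:non-amenable}
If $H$ is non-amenable, then $H \times \Z$ is $p$-obstructed.
\end{lemma}

\begin{proof}
We need a finite-dimensional space $U$ and a surjective linear cellular automaton
\[
(\alpha,\beta) \colon U^H \to U^H \times \F^H.
\]
If $H$ is free on $a$ and $b$, we can take $U = \F$ and the Ornstein--Weiss map
\[
\alpha u(h) = u(ha) - u(h), \qquad \beta u(h) = u(hb) - u(h).
\]
It is onto because the Cayley graph is a tree. In general, Bartholdi \cite[Section 2 and Appendix A]{bartholdi} constructs an injective homomorphism of $\F[H]$-modules $\F[H]^{m'} \to \F[H]^{m}$ with $m' > m$. Its $\F$-linear dual is a surjective linear cellular automaton $(\F^m)^H \to (\F^{m'})^H$. We take $U = \F^m$ and keep $m+1$ of the output coordinates.

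Write configurations over $H \times \Z$ as sequences $u = (u_n)_{n \in \Z}$ of configurations over $H$, and put $(su)_n = u_{n+1} - u_n$. Define
\[
\tau(u) = (u - \alpha s u,\ \beta u), \qquad \omega = (0,1).
\]
To see that $\tau$ is onto, fix a target $(f,g)$ and an integer $n_0$. Choose $u_{n_0}$ with $\beta u_{n_0} = g_{n_0}$. For $n \geq n_0$, use surjectivity of $(\alpha,\beta)$ to choose $u_{n+1}$ with
\[
\alpha u_{n+1} = u_n + \alpha u_n - f_n, \qquad \beta u_{n+1} = g_{n+1}.
\]
Then $\tau(u)_n = (f_n,g_n)$ for all $n \geq n_0$, whatever the remaining terms of $u$ are. So the image of $\tau$ is dense, and it is closed by compactness.

Suppose that $\tau(u) = \omega$ with $u$ periodic. The sequence $(u_n)$ has a period $ql$, where $q$ is a power of $p$ and $l$ is prime to $p$. Put $v_n = l^{-1}\sum_{j=0}^{l-1} u_{n+jq}$. Then $\tau(v) = \omega$ and $v$ has period $q$. In characteristic $p$ we have $(s^qv)_n = v_{n+q} - v_n = 0$. Since $v = \alpha sv$ and $\alpha$ commutes with $s$, we get $v = \alpha^qs^qv = 0$. This contradicts $\beta v = 1$.
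\end{proof}

\begin{proof}[Proof of Theorem \ref{t:negative}]
By Proposition \ref{p:product} and Lemmas \ref{l:localized} and \ref{l:non-amenable}, neither $\Z[1/p] \times \Z[1/p]$ nor $(H_1 \times \Z) \times (H_2 \times \Z)$ has property (P). By Lemma \ref{l:subgroups}, no group containing one of them has it.
\end{proof}

\begin{example}
\label{ex:odd}
For $\Z[1/2]^2$, the subshift is easy to describe. Each coset of $\Z^2$ is a square grid. A configuration labels the edges of these grids by $0$ and $1$ so that the sum around every unit square is odd. This is the rule of the fully frustrated Ising model. A periodic configuration would descend to a torus made of an odd number of squares, on which the sum over all squares counts every edge twice.
\end{example}

\section{Concluding remarks and open questions}
\label{s:questions}

Salo \cite[Theorem 1]{salo} proved that if $G$ is finitely generated and periodic configurations are not dense in a subshift $X$ over $G$, then $\Aut(X \times \{0,1\}^G)$ is not residually finite. Hence every finitely generated group in Theorem \ref{t:negative} carries a strongly irreducible subshift of finite type whose automorphism group is not residually finite. So the periodic configuration cannot be dropped from the hypotheses of \cite[Corollary 1.2]{cc} either.

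Replacing $\Z/2\Z$ by $\R/\Z$ in Example \ref{ex:odd} gives a short proof of Hochman's theorem \cite{hochman}. Fix an irrational number $\theta$. For a function $b$ from the edges of $\Z^2$ to $[0,1]$, let $\delta b$ be its oriented sum around each unit square. Let $X$ be the set of integer-valued functions of the form $\theta + \delta b$. It is a subshift over a finite alphabet. It is nonempty: take $b = 0$ on horizontal edges and $b \equiv -m\theta \pmod 1$ on vertical edges of abscissa $m$. Each of its elements has mean $\theta$, so none is periodic. If $b_1$ and $b_2$ define elements of $X$, then $b_1 - b_2$ is, modulo $1$, the gradient of a function $f \colon \Z^2 \to \R/\Z$. Let $\Omega_1,\Omega_2$ be sets of squares with no common vertex, and let $f'$ be equal to $f$ on the vertices of $\Omega_1$ and to $0$ elsewhere. Then $b_2 + \nabla f'$ has a lift with values in $[0,1]$ that equals $b_i$ on the edges of $\Omega_i$ for $i = 1,2$. So $X$ is strongly irreducible.

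By Dunwoody's accessibility theorem \cite{dunwoody} and Corollary \ref{c:combination}, deciding property (P) for finitely presented residually finite groups reduces to the one-ended case. The method of Section \ref{s:surface} needs the strips to have cyclic stabilizers and the cores to have free stabilizers. It does not apply to the groups in the following question, and neither does Theorem \ref{t:negative}.

\begin{question}
Does $\Z^3$ have property (P)? Do $F_2 \times \Z$ and $F_2 \times F_2$?
\end{question}

Over $\Z$, the finite type hypothesis in Theorem \ref{t:planar} is unnecessary \cite[Theorem 1.3]{cc}, while over $\Z^2$ it is needed. Our proof for free groups uses it in an essential way.

\begin{question}
Does every nonempty strongly irreducible subshift over $F_2$ contain a periodic configuration?
\end{question}

\end{document}
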